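\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\instance}[1]{~\par Instance: #1\par}
\newcommand{\decision}[1]{Decision: #1}
\newcommand{\claimproof}{\renewcommand{\qedsymbol}{$\diamond$}}
\DeclareMathOperator{\bHom}{\mathbf{Hom}}
\DeclareMathOperator{\Mix}{Mix}
\DeclareMathOperator{\Recon}{Recon}
\DeclareMathOperator{\pad}{pad}
\newcommand{\Poly}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
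\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\UNSAT}{\mathrm{UNSAT}}
\newcommand{\QBF}{\mathrm{QBF}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Mixing has no trichotomy]{Mixing has no trichotomy, even for reflexive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed graph $H$, the problem $\Mix(H)$ asks whether the Hom-graph $\bHom(G,H)$ of a given graph $G$ is connected. It has been expected that $\Mix(H)$ is always in $\Poly$, $\coNP$-complete or $\PSPACE$-complete, and that it is $\PSPACE$-complete exactly when the reconfiguration problem $\Recon(H)$ is. We show that both expectations fail unless $\NP=\PSPACE$. In fact every $\NP$-hard problem in $\PSPACE$ is polynomial time Turing equivalent to some $\Mix(H)$, and every class $\Pi_k^p$ with $k\ge1$ has a complete problem of this form. The graph $H$ can be taken to be reflexive with a contractible clique complex, or to be connected and irreflexive. In either case $\Recon(H)$ can be made $\PSPACE$-complete.
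\end{abstract}

\maketitle

\section{Introduction}

A central aim in the study of homomorphism reconfiguration is to find out how the complexity of its basic problems depends on the target graph. In this paper we show that the classification that has been expected for the mixing problem cannot hold.

Graphs are finite and undirected, and may have loops. A graph is \emph{reflexive} if all of its vertices have loops, and \emph{irreflexive} if none do. An \emph{$H$-colouring} of $G$ is a homomorphism $G\to H$. The $H$-colourings of $G$ are the vertices of the \emph{Hom-graph} $\bHom(G,H)$, where $f$ is adjacent to $g$ if $f(u)g(v)$ is an edge of $H$ whenever $uv$ is an edge of $G$. We call $G$ \emph{$H$-mixing} if this graph is connected or empty.

\begin{problem*}[$\Mix(H)$]
\instance{A graph $G$.}
\decision{Is $G$ an $H$-mixing graph?}
\end{problem*}

\begin{problem*}[$\Recon(H)$]
\instance{A graph $G$ and two $H$-colourings $f$ and $g$ of $G$.}
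\decision{Are $f$ and $g$ in the same component of $\bHom(G,H)$?}
\end{problem*}

Both problems are in $\PSPACE$. Their Boolean analogues, for formulas with constants, are completely understood. Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP} and Schwerdtfeger \cite{Schw} showed that Boolean mixing is always in $\Poly$, $\coNP$-complete or $\PSPACE$-complete, and that the last case occurs for the same constraint languages as it does for reconfiguration.

Kim, Lee and Siggers \cite{KLS} stated the expectation that both of these facts carry over to graphs, and suggested that the topology of $H$ may enter into the classification. There is a good deal of evidence for this. Every graph is $H$-mixing if $H$ is dismantlable \cite{BW}. The problem $\Mix(H)$ is $\coNP$-complete for $K_3$ \cite{CHJ09}, for all irreflexive odd cycles \cite{BM}, and, on reflexive instances, for connected triangle-free reflexive graphs other than trees \cite{KLS}. In these cases the hardness comes from cycles that wind around $H$. Bousquet \cite{Bous} proved that $\Mix(K_k)$ is $\coNP$-hard for $k\ge4$.

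Our main result is that mixing problems are as varied, above $\NP$, as arbitrary problems in $\PSPACE$. All reductions in the paper run in polynomial time, and completeness refers to many-one reductions, written $\le_m$.

\begin{theorem}\label{thm:full}
Every $\NP$-hard problem in $\PSPACE$ is Turing equivalent to $\Mix(H)$ for some connected reflexive graph $H$. For every $k\ge1$ there is a connected reflexive graph $H$ such that $\Mix(H)$ is $\Pi_k^p$-complete. Both statements also hold with `irreflexive' in place of `reflexive'.
\end{theorem}

For example, there is a fixed graph whose mixing problem is Turing equivalent to computing the permanent. Theorems of this shape are known for constraint satisfaction over infinite domains \cite{BG}; here the target is a finite graph.

We prove a more precise statement. Write $A\preceq L$ if there is a nondeterministic polynomial time machine that, on each computation path, either aborts or outputs a possibly empty list of words, such that
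\[ x\notin A \iff \text{some list output on input $x$ contains no word of $L$.} \]
This is the nondeterministic conjunctive reducibility of \cite{LLS}, applied to the complements. It is transitive and is implied by $\le_m$. If $A\preceq L$ and $L\in\Pi_k^p$ with $k\ge1$, then $A\in\Pi_k^p$. We write $\oplus$ for the disjoint union of languages.

\begin{theorem}\label{thm:main}
For every language $L\in\PSPACE$ there is a connected reflexive graph $H$, with a contractible clique complex, such that
\begin{enumerate}
\item $L\le_m\Mix(H)$;
\item $\Mix(H)\preceq L$;
\item $\Mix(H)\in\Poly^{L\oplus\SAT}$;
\item $\Recon(H)$ is $\PSPACE$-complete.
\end{enumerate}
The connected irreflexive graph $H\times C_{59}$ also satisfies \textup{(1)--(4)}. The graph $H$ can be computed from a machine for $L$ and a polynomial bound on its space.
\end{theorem}

Here $\times$ is the categorical product and $C_{59}$ is the irreflexive $59$-cycle. The upper bounds hold for all instances. The lower bounds use only graphs that consist of a cycle and one further vertex, and for the reflexive target these may be given any set of loops.

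\begin{corollary}\label{cor:no}
The following hold for connected reflexive graphs $H$ with contractible clique complexes, and also for connected irreflexive graphs $H$.
\begin{enumerate}
\item For some $H$, $\Mix(H)$ is $\coNP$-complete and $\Recon(H)$ is $\PSPACE$-complete.
\item If $\NP\ne\PSPACE$, then there are infinitely many problems $\Mix(H)$, pairwise inequivalent under $\le_m$, that are $\coNP$-hard but are neither in $\coNP$ nor $\PSPACE$-complete.
\item If $\NP\ne\PSPACE$, then no algorithm, given $H$, distinguishes the case that $\Mix(H)$ is $\coNP$-complete from the case that it is $\PSPACE$-complete.
\end{enumerate}
\end{corollary}

So unless $\NP=\PSPACE$ there is no trichotomy, and the complexity of $\Mix(H)$ is determined neither by that of $\Recon(H)$ nor by the homotopy type of $H$. The graphs that we construct are large. They leave open the possibility of a trichotomy for natural restricted classes of targets.

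\section{Outline of Proof and of Main Construction}\label{sect:outline}

To encode a computation in $\Recon(H)$, one may choose the starting colouring and use frozen vertices as constants. Neither is possible for $\Mix(H)$. A YES instance has no frozen vertices, and every one of its colourings counts. Moreover, the upper bounds must hold for all graphs $G$, including those that encode nothing.

We first build a reflexive graph $H_0$ with \emph{live} and \emph{dead} vertices. The dead vertices form a clique, so $G$ is mixing if and only if every colouring can be moved to one that uses only dead colours. Each live vertex has a \emph{type} in a digraph $T$. A vertex of $G$ can always be moved to a dead colour unless it has live neighbours both before and after it in $T$. The obstructions are therefore cycles of $G$ that map to closed directed walks of $T$. These play the role of the tight cycles in \cite{CHJ11,Wro,LNS}, and the greedy removal of unsupported vertices is familiar from the connectivity of Horn formulas \cite{MTY,Schw}.

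The types along such a cycle spell words, and the colours carry a configuration of a cellular automaton. Recolouring moves run the automaton forwards or backwards, and the cycle is released only when it accepts. The automaton restarts itself at long intervals, so it accepts from \emph{every} configuration if one of the words is in $L$. Restarting by a clock is an idea from \cite{GKMP}, and we run the automaton asynchronously by a variant of the modulo $3$ scheme of \cite{Nak,Gacs}.

On an arbitrary graph $G$ the cycles overlap, and their computations may contradict each other. The moves are designed so that they remain confluent even then. A contradiction brings the computation to a halt, and the halted colouring is a short certificate that $G$ is not mixing, however long it took to reach. This gives $\Mix(H)\preceq L$.

A graph may spell exponentially many words, so the Turing upper bound needs more. We take $H$ to be a subgraph of $H_0\times H_0$ that forces two computations to agree wherever they meet. Two cycles that pass through the same vertex and spell different things then block each other, unless one of them accepts very early. So we need to query the words of only one cycle for each vertex.

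In Section \ref{sect:firing} we set up the automaton and its asynchronous version. In Section \ref{sect:const} we construct $H$ and characterise the $H$-mixing graphs. Section \ref{sect:wheel} gives the lower bounds and Section \ref{sect:proof} completes the proofs, all modulo the existence of the automaton, which is shown in Section \ref{sect:aut}.

\section{Rings, automata and firing}\label{sect:firing}

Fix $L\in\PSPACE$, and a polynomial $p$ such that $L$ and the $\PSPACE$-complete language $\QBF$ are decidable in space $p(n)$. For a binary word $x$ and $j\in\{0,1\}$, let $\pad_j(x)=jx01^r$, where $r\ge p(|x|)$ is least such that the length of this word is divisible by $3$. The languages
\[ L_0=\pad_0(L) \quad\text{and}\quad L_1=\pad_1(\QBF) \]
are decidable in linear space.

\subsection{Rings}
Let $T$ be the digraph consisting of three directed $40$-cycles, or \emph{petals},
\[ o\to(a,1)\to(a,2)\to\dots\to(a,39)\to o \qquad (a\in\{0,1,\#\}) \]
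that share the vertex $o$. The \emph{letter} of such a petal is $a$. The vertices of $T$ are called \emph{types}. The \emph{position} of $(a,i)$ is $i\in\ZZ_{40}$, and that of $o$ is $0$. The following is immediate.

\begin{fact}\label{fact:mid}
If $s\to t\to u$ in $T$, then $t$ is the only type that is equal or adjacent to both $s$ and $u$.
\end{fact}

A \emph{typed digraph} is a finite digraph $D$, with a homomorphism $\tau:D\to T$, in which every vertex has an in-neighbour and an out-neighbour. A \emph{hub} is a vertex of type $o$. A \emph{ring} is a typed directed cycle. Its \emph{trace} from a hub $v$ is the infinite periodic sequence of the letters of the petals that one traverses starting at $v$.

The \emph{cells} of a ring are its vertices of even position. We write $v^-$ and $v^+$ for the cells before and after a cell $v$. A \emph{segment} is a sequence of consecutive cells going from a cell of type $(\#,4)$ to the next cell of type $(\#,2)$. Its \emph{word} is the binary word spelled by the petals in between. The \emph{words of a ring} are the words of its segments. They are determined by any trace, and there are none if the letter $\#$ does not occur. For a binary word $w$, let $Z_w$ be the ring of length $40(|w|+1)$ whose petals spell $\#w$. Its only word is $w$.

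An \emph{automaton} consists of a finite set $Q$, an element $\square\in Q$, a set $F\subseteq Q$, and a map $\delta_t:Q^3\to Q$ for each type $t$ of even position. A \emph{configuration} of a ring assigns an element of $Q$ to each cell. The \emph{run} from a configuration $c_0$ is given by
\[ c_{j+1}(v)=\delta_{\tau(v)}\bigl(c_j(v^-),c_j(v),c_j(v^+)\bigr). \]
It \emph{accepts at step $j\ge1$} if $c_j(v)\in F$ for some $v$. The \emph{blank run} is the run from the constant configuration $\square$. A \emph{run of a segment} is defined in the same way on the cells of the segment, except that arbitrary elements of $Q$ are supplied at each step for the predecessor of the first cell and the successor of the last.

\begin{proposition}\label{prop:aut}
There is an automaton with the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item Every run of a segment whose word is in $L_0$ accepts.
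\item If no word of a ring is in $L_0$, then its blank run does not accept.
\item There is a function on $Q$ which, in the blank run of any ring and for all $j\ge0$, takes $c_{j+1}(v)$ to the type of the $j$th cell after $v$.
\item Given $w\notin L_0$, one can compute in polynomial time a configuration of $Z_w$ whose run accepts if and only if $w\in L_1$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{sect:aut}, and fix such an automaton.

\subsection{Firing}
Let $\Gamma=Q^2\cup\{\top\}$. For each type $t$ define $\varphi_t:\Gamma^2\to\Gamma$ as follows. If $x=\top$ or $y=\top$, then $\varphi_t(x,y)=\top$. Otherwise
\[
\varphi_t\bigl((a,b),(c,d)\bigr)=
\begin{cases}
(a,c) & \text{if $t$ has odd position,}\\
(q,q) & \text{if $t$ has even position and } q=\delta_t(a,b,d)\notin F,\\
\top & \text{if $t$ has even position and } \delta_t(a,b,d)\in F.
\end{cases}
\]

\begin{definition}
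A \emph{label} is a tuple $\lambda=(t,p,x,y)\in V(T)\times\ZZ_3\times\Gamma\times\Gamma$. It has \emph{type} $t$, \emph{phase} $p$ and \emph{value} $\varphi_t(x,y)$. If $t\to t'$, then $\lambda$ and $\lambda'=(t',p',x',y')$ are \emph{compatible} if
\begin{itemize}
\item $p'=p+1$ and $x'$ is the value of $\lambda$, or
\item $p=p'+1$ and $y$ is the value of $\lambda'$.
\end{itemize}
A \emph{labelling} of a typed digraph gives each vertex a label of its type, so that the ends of each arc get compatible labels. The \emph{state} of a labelling is the list of the phases and values of all the vertices.
\end{definition}

So adjacent vertices have different phases, and the one that is ahead records the value of the other.

A vertex $v$ of phase $p$ is \emph{ready} if all of its in- and out-neighbours have phase $p+1$, its in-neighbours all have the same value $x$, and its out-neighbours all have the same value $y$. To \emph{fire} $v$ is to give it the label $(\tau(v),p+2,x,y)$. The result is again a labelling, and its state depends only on $v$ and the previous state. The \emph{descendants} of a state are those that can be reached from it by zero or more firings. A firing in a typed digraph is also a firing in every typed subdigraph that contains the fired vertex.

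\begin{lemma}\label{lem:fire}
The following hold in any typed digraph.
\begin{enumerate}
\item If a vertex has value $\top$, then it has value $\top$ in all descendants.
\item Between two firings of a vertex, each of its in- and out-neighbours fires.
\item If two labellings are joined by a sequence of labellings in which consecutive terms differ at one vertex, then their states have a common descendant.
\end{enumerate}
\end{lemma}

\begin{proof}
If a ready vertex has value $\top$, then its neighbours record this value, and so they have value $\top$ too. Thus it keeps the value $\top$ when it fires. This is (1). Part (2) is clear from the phases.

For (3), let two labellings differ only at $v$. First suppose that $v$ has the same phase $p$ in both. If some neighbour has phase $p+1$, then it records the value of $v$. Otherwise an in-neighbour and an out-neighbour have phase $p-1$, and they determine the whole label of $v$. Either way the two states are equal. Now suppose that the phases of $v$ differ. We may call them $p$ and $p+2$, and then all neighbours have phase $p+1$. The label of phase $p+2$ records the values of all these neighbours, so it is obtained from the other label by firing $v$.

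Thus the states in (3) are joined by firings and reversed firings. Two distinct ready vertices are non-adjacent, so either can be fired after the other, and the result is the same in both orders. As usual, this diamond property extends by induction to show that any two descendants of a state have a common descendant. Part (3) follows by induction on the length of the sequence.
\end{proof}

A configuration $c$ of a ring \emph{induces} the following labelling. A cell $v$ gets the label
\[ \bigl(\tau(v),\,0,\,(c(v^-),c(v)),\,(c(v),c(v^+))\bigr). \]
Any other vertex $u$ gets $(\tau(u),1,x,y)$, where $x$ and $y$ are the values of its in-neighbour and out-neighbour. A type of odd position has only one in-neighbour and one out-neighbour in $T$. So when $c$ is constantly $\square$, the label of a vertex depends only on its type $t$. We call this label $\iota(t)$. The labels $\iota(s)$ and $\iota(t)$ are compatible for every arc $s\to t$.

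\begin{lemma}\label{lem:sim}
Consider a sequence of firings on a ring.
\begin{enumerate}
\item Suppose that it starts at the labelling induced by $c_0$. Let the \emph{height} of a vertex be its initial phase, $0$ or $1$, plus twice the number of times it has fired. Then adjacent vertices have heights differing by $1$. Until $\top$ appears, a cell $v$ of height $2j$ has value $(c_{j+1}(v),c_{j+1}(v))$, with $c_{j+1}(v)\notin F$. When $\top$ first appears, some cell $v$ has a height $2j$ with $c_{j+1}(v)\in F$.
\item Suppose that it starts at any labelling, that every vertex fires infinitely often, and that some word of the ring is in $L_0$. Then $\top$ appears.
\end{enumerate}
\end{lemma}

\begin{proof}
Heights are congruent to phases modulo $3$, so both neighbours of a ready vertex of height $h$ have height $h+1$. Part (1) follows by induction from the definition of $\varphi_t$, on adding the statement that a vertex of height $2j+1$ between cells $v$ and $v^+$ has value $(c_{j+1}(v),c_{j+1}(v^+))$ until $\top$ appears.

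For (2), take a segment whose word is in $L_0$. Let $u_0,\dots,u_m$ be the directed walk through it from the cell before it to the cell after it. A vertex may occur more than once on this walk. Give the indices integer heights that are congruent to the phases modulo $3$, so that consecutive heights differ by $1$ and the height of index $0$ is even. These properties are preserved if we add $2$ to the height of $i$ whenever $u_i$ fires. Let $\nu(i,h)$ be the value of $u_i$ when $i$ has height $h$. For $0<i<m$ and all large $h$ of the appropriate parity,
\[ \nu(i,h+1)=\varphi_{\tau(u_i)}\bigl(\nu(i-1,h),\nu(i+1,h)\bigr). \]
If $\top$ never appears, then the first coordinates of the values $\nu(2i,2j)$, for large $j$, give a run of the segment that does not accept. This contradicts (A1).
\end{proof}

\section{The main construction}\label{sect:const}

Let $Y=\{(\#,4),(\#,8),(\#,16),(0,24),(1,32)\}$. The following sets of labels are called \emph{faces}:
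\begin{itemize}
\item for each type $t$, the set $U_t^+$ of labels whose type is $t$ or an out-neighbour of $t$, and the set $U_t^-$ of labels whose type is $t$ or an in-neighbour of $t$;
\item the set $U_\top$ of labels that have type $o$, or have value $\top$ and a type adjacent to $o$;
\item the set $U_Y$ of labels whose type is in $Y$.
\end{itemize}
Looking at the positions that occur in each face gives the following.

\begin{fact}\label{fact:faces}
Let $U$ be a face.
\begin{enumerate}
\item Of the labels of a given type, $U$ contains none, all, or exactly those of value $\top$.
\item If $s\to t\to u$ and $U$ contains labels of types $s$ and $u$, then these have value $\top$.
\item If $U\ne U_Y$, then the types in $U$ lie in three consecutive positions.
\end{enumerate}
\end{fact}

\begin{construction}\label{const:H}
Build the reflexive graphs $H_0$ and $H$ as follows.
\begin{enumerate}
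\item The \emph{live} vertices of $H_0$ are the labels. Two are adjacent if they have the same type or are compatible.
\item The \emph{dead} vertices of $H_0$ form a clique, with one vertex $d_U$ for each face $U$. The live neighbours of $d_U$ are the labels in $U$.
\item Let $H$ be the subgraph of $H_0\times H_0$ that we get by deleting each pair of distinct labels of the same type.
\end{enumerate}
\end{construction}

Let $G$ be any graph. We write $N(v)$ for the set of neighbours of $v$, which includes $v$ if it has a loop. Under an $H_0$-colouring $g$ of $G$, a vertex is live or dead according to its colour. Let $D(g)$ be the digraph on the live vertices that has an arc $u\to v$ whenever $uv$ is an edge of $G$ and there is an arc from the type of $g(u)$ to the type of $g(v)$. Call $g$ \emph{blank} if all of its live colours are of the form $\iota(t)$. A \emph{ring of $G$} is a directed cycle of $D(g)$, with its types, for some blank $g$.

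An $H$-colouring of $G$ is a pair $f=(f_1,f_2)$ of $H_0$-colourings. Those that use only dead colours form a non-empty clique in $\bHom(G,H)$. Call $f$ \emph{null} if it is in the component of this clique. Then $G$ is $H$-mixing if and only if all of its $H$-colourings are null.

\begin{definition}
A \emph{frame} of $f$ is a pair $(D_1,D_2)$ of typed subdigraphs of $D(f_1)$ and $D(f_2)$, at most one of which is empty. We view it as a single typed digraph by taking the disjoint union, and then identifying the two copies of each common vertex that has the same type in both. The vertices of this digraph are \emph{nodes}. By the definition of $H$, the colouring $f$ gives it a labelling.

The frame is \emph{halted} if no node is ready, and no face contains $f_i(N(v)\cap V(D_i))$ for any $i$ and any $v\in V(D_i)$. It is \emph{safe} if no node has value $\top$ in any descendant of its state.
\end{definition}

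There are at most two nodes over each vertex of $G$, and they are not adjacent.

\begin{lemma}\label{lem:lock}
An $H$-colouring with a halted frame or a safe frame is not null.
\end{lemma}

\begin{proof}
Let $(D_1,D_2)$ be a frame of a null colouring $f$. If two colourings are adjacent, then all maps that agree with one or the other at each vertex are colourings, and are pairwise adjacent. So there is a path from $f$ to a colouring with only dead colours, each step of which changes one vertex. Consider the first step, from $g$ to $g'$ say, in which some $v\in V(D_i)$ gets a dead colour $g'_i(v)=d_U$. As $g\sim g'$, we have
\begin{equation}\label{eq:U}
g_i(N(v)\cap V(D_i))\subseteq U.
\end{equation}

By Fact \ref{fact:mid}, no earlier step changes the type of a node. So $(D_1,D_2)$ remains a frame, with the same identifications. Each such step relabels at most two nodes. These are non-adjacent, so they can be relabelled one at a time. By Lemma \ref{lem:fire}(3), the states of the frame under $f$ and $g$ have a common descendant $\sigma$. By Lemma \ref{lem:fire}(1), each node that has value $\top$ under $g$ has value $\top$ in $\sigma$.

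The vertex $v$ has an in-neighbour and an out-neighbour in $D_i$. By \eqref{eq:U} and Fact \ref{fact:faces}(2), these have value $\top$ under $g$, and so in $\sigma$. Hence the frame is not safe under $f$. If it were halted under $f$, then $\sigma$ would be its state under $f$. But then \eqref{eq:U} and Fact \ref{fact:faces}(1) would give $f_i(N(v)\cap V(D_i))\subseteq U$, a contradiction.
\end{proof}

For the converse we use the \emph{greedy procedure}. Starting at an $H$-colouring $f$, it repeats the following steps for as long as one of them applies.
\begin{description}
\item[Kill] If some $v$ is live under $f_i$, and the live colours in $f_i(N(v))$ lie in a face $U$, then change $f_i(v)$ to $d_U$.
\item[Fire] If no kill is possible and the frame $(D(f_1),D(f_2))$ has a ready node, then fire it. That is, give it its new label in each coordinate in which it occurs.
\end{description}
When no kill is possible, the faces $U_t^\pm$ ensure that every live vertex has an in-neighbour and an out-neighbour. So $(D(f_1),D(f_2))$ is indeed a frame, unless no vertex is live.

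Each step follows an edge of $\bHom(G,H)$. This is clear for a kill. In a firing, the new label is compatible with the labels of the in- and out-neighbours, and it is adjacent to every label of its own type, including the old one. By Fact \ref{fact:faces}(1) and Lemma \ref{lem:fire}(1), it lies in every face that contains the old label. The new pair of colours is a vertex of $H$ because a shared node is relabelled in both coordinates.

\begin{lemma}\label{lem:greedy}
If the greedy procedure starting at $f$ stops, then either $f$ is null or the final colouring has a halted frame. If it does not stop, then for some $i$ there is a ring of $G$ that lies in $D(f_i)$ throughout, and whose nodes all fire infinitely often without ever having value $\top$.
\end{lemma}

\begin{proof}
The first statement is immediate. If the procedure does not stop, then from some point on no kill is possible, and the digraphs $D(f_i)$ are fixed. Some weak component $W$ of some $D(f_i)$ contains a node that fires infinitely often. By Lemma \ref{lem:fire}(2), all of its nodes do. Let $Z$ be a directed cycle in $W$. As the procedure never changes a type or revives a vertex, $Z$ lies in $D(f_i)$ from the start.

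Suppose that a node of $W$ has value $\top$ at some time. It keeps this value, and each of its neighbours takes this value when it next fires. So eventually all nodes of $W$ have value $\top$. Let $v$ be a hub of $Z$. Each live neighbour of $v$ under $f_i$ either is a hub, or is in $W$ and has a type adjacent to $o$. So $v$ can be killed using $U_\top$, a contradiction.

It remains to show that $Z$ is a ring of $G$. Take $f_i$ at a time after the last kill, and define $g$ as follows. A vertex of $W$ of type $t$ gets $\iota(t)$, any other live vertex of type $t$ gets $d_{U_t^+}$, and the dead vertices keep their colours. Edges within $W$, and edges that miss $W$, are clearly preserved. An edge from $W$ to another live vertex joins vertices of the same type, so it is preserved. If a vertex of $W$ has a dead neighbour of colour $d_U$, then $U$ contains its label, whose value is not $\top$. So $U$ contains all labels of that type, and this edge is preserved too. Thus $g$ is a blank colouring, and $Z$ is in $D(g)$.
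\end{proof}

\begin{proposition}\label{prop:char}
A graph $G$ is not $H$-mixing if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item some $H$-colouring of $G$ has a halted frame, or
\item some ring of $G$ has no word in $L_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), Lemma \ref{lem:lock} applies. In case (b), let the ring be $Z$, in $D(g)$ for a blank $g$. By (A2) and Lemma \ref{lem:sim}(1), $(Z,\emptyset)$ is a safe frame of $(g,g)$, so Lemma \ref{lem:lock} applies again.

Conversely, run the greedy procedure on a colouring that is not null. If it stops, then we get (a). If not, then Lemma \ref{lem:greedy} gives a ring of $G$, and by Lemma \ref{lem:sim}(2) this ring has no word in $L_0$.
\end{proof}

\section{The wheel gadget}\label{sect:wheel}

We now build instances in which only one ring can appear.

\begin{construction}\label{const:G}
Let $w$ be a binary word whose length is divisible by $3$. Let $v_0,\dots,v_{m-1}$ be the vertices of $Z_w$ in order, where $m=40(|w|+1)$, and where $v_0$ is the hub at the start of the petal $\#$. The graph $G_w$ consists of the undirected cycle on these vertices, called the \emph{rim}, and a vertex $z$ that is adjacent to each $v_i$ whose type in $Z_w$ is in $Y$. Loops may be added to any vertices.
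\end{construction}

\begin{lemma}\label{lem:rigid}
If $g$ is an $H_0$-colouring of $G_w$ and $D(g)$ has a directed cycle, then $D(g)$ is $Z_w$, with the same types.
\end{lemma}

\begin{proof}
The length of a directed cycle of $D(g)$ is divisible by $40$. The neighbours of $z$ on the rim have indices divisible by $4$, so every cycle through $z$ has length $2$ modulo $4$. Thus the directed cycle is the rim, and the position of $g(v_i)$ is $\varepsilon i+b$ for some $\varepsilon=\pm1$ and $b\in\ZZ_{40}$.

The neighbours $v_4$ and $v_8$ of $z$ get positions that differ by $4$. The live neighbours of a label lie in three consecutive positions, so by Fact \ref{fact:faces}(3) we have $g(z)=d_{U_Y}$. Hence $i\mapsto\varepsilon i+b$ takes $\{4,8,16\}$ into $I=\{4,8,16,24,32\}$. The only pair in $I$ with difference $\pm4$ is $\{4,8\}$. So the map is either the identity or $i\mapsto12-i$, and the latter takes $16$ to $36\notin I$. It is therefore the identity.

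Each path $v_{40j+1},\dots,v_{40j+39}$ is thus mapped along one petal. It contains a neighbour of $z$, whose type must be in $Y$. As $Y$ has only one type in each position of $I$, this is the same petal as in $Z_w$.
\end{proof}

\begin{proposition}\label{prop:lower}
The graph $G_w$ is $H$-mixing if and only if $w\in L_0$. If $w\notin L_0$, then one can compute in polynomial time an $H$-colouring of $G_w$ that is null if and only if $w\in L_1$.
\end{proposition}

\begin{proof}
Every non-empty typed digraph has a directed cycle. So by Lemma \ref{lem:rigid}, the digraph of any frame is $Z_w$. The phase changes by $\pm1$ along each arc, and these changes are not all equal, as $3$ does not divide $m$. So some node of phase $p$ has both neighbours of phase $p+1$. Having only one in-neighbour and one out-neighbour, it is ready. Thus there is no halted frame.

Any labelling of $Z_w$ extends to an $H_0$-colouring of $G_w$ on giving $z$ the colour $d_{U_Y}$. In particular $Z_w$ is a ring of $G_w$, and by Lemma \ref{lem:rigid} it is the only one. The first statement now follows from Proposition \ref{prop:char}.

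For the second, let $f_1$ extend the labelling induced by the configuration in (A4), let $f_2$ be constantly a dead colour, and let $f=(f_1,f_2)$. If $w\notin L_1$, then $(Z_w,\emptyset)$ is safe by Lemma \ref{lem:sim}(1), so $f$ is not null. If $w\in L_1$, then by the same lemma the vertices of the rim cannot all fire infinitely often without $\top$ appearing. By Lemma \ref{lem:greedy} the greedy procedure stops, and as there is no halted frame, $f$ is null.
\end{proof}

\section{Proofs of the main results}\label{sect:proof}

The next lemma is the reason that $H$ has two coordinates. If $G$ has $n$ vertices, call a ring of $G$ \emph{slow} if its blank run does not accept in the first $n^2$ steps. This can be tested in polynomial time.

\begin{lemma}\label{lem:two}
If a vertex $v$ is a hub of two slow rings of $G$ whose traces from $v$ are different, then $G$ is not $H$-mixing.
\end{lemma}

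\begin{proof}
Let the rings be $Z_1$ and $Z_2$, coming from blank colourings $g_1$ and $g_2$. As $\iota(t)$ is determined by $t$, the pair $(g_1,g_2)$ is an $H$-colouring. It has the frame $(Z_1,Z_2)$, in which $v$ is a single node. By Lemma \ref{lem:lock} it is enough to show that this frame is safe.

The sequences of the types of the cells after $v$ in the two rings are different, and have periods at most $n/2$. So they differ at the $j$th cell for some $j$ with $1\le j\le n^2/4$. By (A3), the two blank runs have different entries $c_{j+1}(v)$.

As the rings are slow, no node has value $\top$ initially. Suppose that a sequence of firings produces $\top$ for the first time in its last step. It restricts to a sequence of firings on each ring, and we apply Lemma \ref{lem:sim}(1) to both. Before the last step, $v$ cannot have reached height $2j$, as it would have had two different values there. Every node is at distance less than $n$ from $v$, so all heights after the last step are less than $2j+n+2$. Hence one of the blank runs accepts within $j+n/2+2\le n^2$ steps, where we use $n\ge40$. This is a contradiction.
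\end{proof}

\begin{lemma}\label{lem:contr}
The clique complex of $H$ is contractible. In particular, $H$ is connected.
\end{lemma}

\begin{proof}
Let $X$ be a set of vertices of a reflexive graph $J$. Suppose that each non-empty clique $A\subseteq X$ has a common neighbour $y_A\notin X$ that is adjacent to all common neighbours of $A$ outside $X$. Then the clique complex of $J$ collapses to that of $J-X$. Indeed, take the cliques $A$ in order of decreasing size. For each, pair the cliques $C$ that satisfy $C\cap X=A$ by adding or deleting $y_A$, and remove these pairs in order of decreasing size.

Every clique of labels lies in a face $U_t^+$, as $T$ has no triangles. Let $X$ be the set of vertices of $H$ whose first coordinate is live. For a clique $A\subseteq X$, let $U$ be a face that contains its first coordinates, and let $c$ be one of its second coordinates. Then $y_A=(d_U,c)$ is as required. In $H-X$, let $X'$ be the set of vertices whose second coordinate is live. The remaining vertices form a clique, and each clique in $X'$ has a common neighbour among them. So the complex collapses to a simplex.
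\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lower}, the map $x\mapsto G_{\pad_0(x)}$ gives (1). No word $\pad_1(x)$ is in $L_0$, so the same proposition reduces $\QBF$ to $\Recon(H)$, with a constant dead colouring as the second colouring. This gives (4).

For (2), we guess one of the two objects in Proposition \ref{prop:char} and verify that it is a halted frame or a ring of $G$. For a halted frame we output the empty list. For a ring we output the list of those $x$ for which $\pad_0(x)$ is one of its words.

For (3), we answer NO if any of the following holds, and YES otherwise.
\begin{enumerate}[label=(\roman*)]
\item Some $H$-colouring of $G$ has a halted frame.
\item Some vertex is a hub of two slow rings with different traces from it.
\item Having found, for each vertex $v$ that is a hub of a slow ring, one such ring $Z^v$, some $Z^v$ has no word in $L_0$.
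\end{enumerate}
Conditions (i) and (ii) are in $\NP$. The rings $Z^v$ can be found with an oracle for $\SAT$, and their words can be tested with an oracle for $L$. A NO answer is correct by Proposition \ref{prop:char} and Lemma \ref{lem:two}. Conversely, suppose that $G$ is not $H$-mixing and that (i) and (ii) fail. Then some ring $Z$ of $G$ has no word in $L_0$, and it is slow by (A2). If $v$ is a hub of $Z$, then $Z^v$ has the same trace from $v$ as $Z$, and so has the same words. Thus (iii) holds.

The statement about the clique complex is Lemma \ref{lem:contr}. The construction of $H$, including that of the automaton in Section \ref{sect:aut}, is effective.

To remove the loops we take a product, as Wrochna did for recolouring (see \cite{MSS}). Let $C=C_{59}$. The graph $H\times C$ is irreflexive and connected, and
\[ \bHom(G,H\times C)\cong\bHom(G,H)\times\bHom(G,C). \]
Both factors are reflexive and the first is non-empty. So $G$ is not $(H\times C)$-mixing if and only if it has a $C$-colouring and fails to be $H$-mixing or fails to be $C$-mixing. By Brewster and Moore \cite{BM}, an irreflexive graph fails to be $C$-mixing if and only if it has a $C$-colouring under which some cycle takes different numbers of forward and backward steps around $C$. This condition is in $\NP$, so (2) and (3) hold for $H\times C$.

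The irreflexive graph $G_w$ is bipartite, so it has a $C$-colouring. Consecutive neighbours of $z$ are at most $56$ apart on the rim. So the integral cycle space of $G_w$ is generated by cycles of length at most $58$. On any cycle, the number of forward steps minus the number of backward steps is a multiple of $59$. It is therefore zero on these generators, and so on all cycles. Thus $G_w$ is $C$-mixing, and (1) and (4) hold for $H\times C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
If $L$ is $\NP$-hard, then $\Poly^{L\oplus\SAT}=\Poly^L$, so the first statement follows from (1) and (3) of Theorem \ref{thm:main}. For the second, apply (1) and (2) to a $\Pi_k^p$-complete language.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:no}]
For (1), apply Theorem \ref{thm:main} to $\UNSAT$.

For (2) we use Sch\"oning's theorem \cite{Schoning}. It concerns recursively presentable classes $\mathcal C_1$ and $\mathcal C_2$ that are closed under finite variations. It implies that if $\emptyset\notin\mathcal C_1$, and $B\notin\mathcal C_2$ is a decidable language that is neither empty nor the set of all words, then there is a language $A\le_m B$ in neither class.

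Given $B\in\PSPACE\setminus\coNP$, take $\mathcal C_1=\{A\in\PSPACE: B\preceq A\}$ and $\mathcal C_2=\coNP$. Both are closed under finite variations, and $\emptyset\notin\mathcal C_1$. To present $\mathcal C_1$, enumerate the pairs of a polynomial space machine, deciding $A$ say, and a nondeterministic polynomial time machine. For each pair take the language that agrees with $A$ on $x$ if the second machine witnesses $B\preceq A$ on all inputs of length at most $|x|$, and agrees with $B$ on $x$ otherwise. Either this language is $A$ and $B\preceq A$, or it is a finite variation of $B$.

If $\NP\ne\PSPACE$, then starting at $B_0=\QBF$ we thus get languages $B_j\notin\coNP$ with $B_{j+1}\le_m B_j$ and $B_j\not\preceq B_{j+1}$. Apply Theorem \ref{thm:main} to $B_j\oplus\UNSAT$. The resulting mixing problem is $\coNP$-hard, and is equivalent to $B_j$ under $\preceq$. For $j\ge1$ these problems are as required.

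For (3), given a Turing machine $e$, let $L_e$ be the set of $x\in\QBF$ such that $e$ halts on the empty input within $|x|$ steps. Compute the graph $H$ for $L_e\oplus\UNSAT$. If $e$ halts, then $\Mix(H)$ is $\PSPACE$-complete, and otherwise it is $\coNP$-complete. So an algorithm that distinguishes these cases would solve the halting problem.
\end{proof}

\section{Constructing the automaton}\label{sect:aut}

It remains to prove Proposition \ref{prop:aut}. We refer to the directions along a ring as left (backwards) and right (forwards).

A segment with word $w$ has $k=20(|w|+1)$ cells. We use it as the tape of a deterministic Turing machine $M$. Each cell shows its type, which is read-only, and holds a work symbol. The types reveal $w$ and mark the ends of the tape. As $L_0$ and $L_1$ are decidable in linear space, we can choose $M$ to have two start states $s_0$ and $s_1$ with the following property. If it is started in $s_j$ on the first cell, with blank work symbols, then it stays on the tape and halts, and it accepts if and only if $w\in L_j$.

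We may assume that each non-halting state of $M$ is of one of two kinds. In a \emph{writing} state the head reads, writes and changes state without moving. In a \emph{moving} state it moves and changes state in a way that depends on the state alone. We take $s_0$ and $s_1$ to be writing states. By counting configurations, there is a constant $B\ge2$ such that both computations always take at most $B^k-3$ steps.

\begin{construction}\label{const:aut}
An element of $Q$ consists of a \emph{digit} in $\ZZ_B$, a \emph{carry} bit, a \emph{signal} bit, a work symbol, a \emph{head} that is absent or is a state of $M$, and a \emph{register} that is empty or holds a type. In $\square$ these are all zero, blank, absent or empty. The set $F$ consists of the elements whose head is the accepting state. Call a cell \emph{first} if it has type $(\#,4)$, and \emph{last} if it has type $(\#,2)$. One step acts as follows.
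\begin{enumerate}
\item A cell is \emph{incremented} if it is last or if its right neighbour has carry $1$. It then adds $1$ to its digit. Its new carry is $1$ exactly if it is incremented and its new digit is $0$.
\item The new signal of a first cell is its own present carry. The new signal of any other cell is the present signal of its left neighbour.
\item If the new signal is $1$, then the work symbol becomes blank and the head becomes absent, except that a first cell gets the head $s_0$.
\item If the new signal is $0$, then the work symbol and head are updated by one step of $M$, and a head in a halting state disappears. However, a first cell takes no head from the left, and a cell that is last or has present signal $1$ takes no head from the right. If several heads claim a cell, then it keeps none.
\item An empty register is filled with the type of its cell. Any other register copies the register of the right neighbour.
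\end{enumerate}
\end{construction}

\begin{proof}[Proof of Proposition \ref{prop:aut}]
In the blank run, each register holds the type of its own cell after one step, and from then on the registers shift to the left. This gives (A3). The registers affect nothing else, and the other fields in a segment do not depend on anything outside it.

Consider a run of a segment with $k$ cells. By induction on $i$, the $i$th cell from the right eventually has carry $1$ exactly once in every $B^i$ steps. Call a time $t\ge1$ a \emph{tick} if the first cell has signal $1$ at time $t$. So the ticks are eventually exactly $B^k$ apart. If all digits and carries start at $0$, then the $i$th cell from the right has carry $1$ exactly at the times $rB^i+i-1$ with $r\ge1$. In this case the ticks are the times $rB^k+k$.

\begin{claim*}
Let $t$ be a tick, and let $j\ge0$ be such that none of $t+1,\dots,t+j$ is a tick. At time $t+j$, the work symbols and heads in the first $\min(j+1,k)$ cells are those of the computation of $M$ from $s_0$ after $j$ steps, where the head is removed once it has halted.
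\end{claim*}

\begin{proof}\claimproof
For $j=0$ this is rule (3). Suppose that it holds for $j$, and that $t+j+1$ is not a tick. Among the first $j+2$ cells, only cell $j+2$ has signal $1$ at time $t+j+1$. If this cell exists, then it is made blank. This is correct: as $s_0$ is a writing state, $M$ visits only the first $j+1$ cells in $j+1$ steps. Cell $j+1$, if it exists, has signal $1$ at time $t+j$. So it ignores any head to its right, where the computation of $M$ has none. The earlier cells have signal $0$ at time $t+j$, and the cells of the segment that they see are correct. So rule (4) updates all of these cells correctly.
\end{proof}

If the word of the segment is in $L_0$, then we apply the claim to a tick that is followed by no other for $B^k-1$ steps, and find that the run accepts. This is (A1).

For (A2), a ring without the letter $\#$ has no first cell, so no head is ever created. The cells of any other ring are partitioned into segments. Consider the blank run on a segment whose word is not in $L_0$. There is no head before the first tick. Suppose that at some tick $t$ the new head is the only one. Then, until the next tick, there is no head beyond the first $j+1$ cells at time $t+j$, as heads move at most one cell in each step. By the claim, the only head is that of the computation from $s_0$. It rejects and disappears before the next tick, and so at that tick the new head is again the only one. By induction the run never accepts.

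For (A4), take the configuration of $Z_w$ that is $\square$ everywhere, except that the first cell has the head $s_1$. No signal appears before the first tick, so the computation from $s_1$ runs to completion undisturbed. If $w\in L_1$, then the run accepts. Otherwise the head disappears before the first tick. As $w\notin L_0$, the argument for (A2) then shows that the run never accepts.
\end{proof}

\end{document}
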